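\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of the existence of global strong solutions for the
compressible Navier--Stokes system in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a viscous barotropic fluid on the two-dimensional torus, with
viscosity coefficients $\mu=1$ and $\lambda(\rho)=\lambda\rho^\beta$. We give a
short proof that large initial data generate a unique global strong solution
when $\beta>2$, which is Haspot's extension of a theorem of Vaigant and
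Kazhikhov. The density is bounded with a single estimate beyond the energy,
namely that of the acceleration. This estimate is closed by an elementary
$L^\infty$ inequality for the effective pressure and the vorticity. We need no
gain of integrability on the density, no commutator with Riesz transforms, and
no separate $H^1$ estimate on the velocity.
\end{abstract}

\section{Introduction}

The density $\rho\ge0$ and the velocity $u$ of a viscous barotropic fluid on
$\T^2=\mathbb R^2/\mathbb Z^2$ satisfy
\begin{equation}\label{NS}
\begin{cases}
\p_t\rho+\dv(\rho u)=0,\\
\p_t(\rho u)+\dv(\rho u\otimes u)-\dv\big(\mu(\n u+{}^t\n u)\big)
-\n\big(\lambda(\rho)\dv u\big)+\n P(\rho)+a\rho u=0,\\
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{cases}
\end{equation}
The pressure is $P(\rho)=b\rho^\gamma$ with $b>0$ and $\gamma\ge1$. The friction
coefficient $a\ge0$ is allowed to vanish.

For constant $\mu$ and $\lambda(\rho)=\lambda\rho^\beta$, Vaigant and Kazhikhov
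\cite{VK} obtained global strong solutions with large data when $\beta>3$.
Haspot \cite[Theorem 1]{H} lowered the condition to $\beta>2$ by improving their
$L^p$ bounds on the density with a commutator estimate. Wider ranges are known
for $a=0$ and $\gamma>1$, even with vacuum. Huang and Li \cite{HL} treated
$\beta>4/3$. Recently Fan, Jiang, Li and L\"u \cite{FJLL} treated $\beta>1$, a
range also announced in \cite{HW}. The case $\beta=1$ is due to Fan, Huang and
Lei \cite{FHL} on the torus and to Li, Liang and Ye \cite{LLY} in the plane.

The proofs in \cite{VK,H,HL,FJLL,FHL,LLY} rest on three estimates beyond the
energy:
\begin{itemize}
\item a gain of integrability on the density, drawn from a transport equation
that involves $\Delta^{-1}\dv(\rho u)$ and, except in \cite{VK}, from a
commutator theorem for Riesz transforms;
\item an $H^1$ estimate on the velocity, for which \cite{HL,FJLL,FHL} use the
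duality between the Hardy space and BMO;
\item an estimate on the acceleration.
\end{itemize}
We show that for $\beta>2$ the third estimate is enough by itself.

\subsection{Results}

Let $Q_T=(0,T)\times\T^2$. We write $u\in W^{2,1}_2(Q_T)$ if
$u,\n u,\n^2u,\p_tu\in L^2(Q_T)$, and $\rho\in W^{1,1}_{q,\infty}(Q_T)$ if
$\rho,\n\rho,\p_t\rho\in L^\infty(0,T;L^q)$. A strong solution is a pair in
these spaces, with $\rho\ge0$, that satisfies \eqref{NS} almost everywhere.

\begin{theorem}\label{theo}
Let $\mu=1$ and $\lambda(\rho)=\lambda\rho^\beta$ with $\lambda>0$ and
$\beta>2$. Let $u_0\in H^2(\T^2)$ and $\rho_0\in W^{1,q}(\T^2)$ with
$2<q<\infty$ and
\[
0<c\le\rho_0\le m<\infty .
\]
Then \eqref{NS} has a unique global strong solution:
\[
u\in W^{2,1}_2(Q_T),\qquad \rho\in W^{1,1}_{q,\infty}(Q_T)
\qquad\text{for all }T>0 .
\]
Its density is bounded away from zero on each $Q_T$.
\end{theorem}

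This is Theorem 1 of \cite{H}, and only the proof is new. The second theorem of
\cite{H} concerns a different model, the Korteweg system, and is not considered
here.

\begin{remark}
Here is the idea, with logarithms and pressure terms left out. Let $R$ be the
maximum of the density, $G$ the effective pressure and $\omega$ the vorticity.
Let $D^2$ be the energy dissipation, $A^2$ the integral of $\rho$ times the
squared acceleration, and $E^2$ the dissipation of the acceleration. Then
\[
(A^2)'+E^2\lesssim R^\beta\|(G,\omega)\|_\infty^2D^2,\qquad
\|(G,\omega)\|_\infty\lesssim R^{1/2}A,\qquad A^2\lesssim DE .
\]
The first two relations give $\int(E/A)^2dt\lesssim R^{\beta+1}$. The third,
which is only the Cauchy--Schwarz inequality, turns this into
$\int A\,dt\lesssim R^{(\beta+1)/2}$. Hence
$\int\|G\|_\infty dt\lesssim R^{1+\beta/2}$. But compressing a particle from
density $R/2$ to density $R$ requires $\int\|G\|_\infty dt\gtrsim R^\beta$. So
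$R$ is bounded when $\beta>2$.
\end{remark}

\begin{remark}
The closest earlier argument is \cite{FJLL}. As there, we bound
$\int\|G\|_\infty dt$ and compare it with the cost of passing from one density
level to the next. A logarithmic acceleration estimate of the same size as our
\eqref{log} is Lemma 2.7 of \cite{FJLL}. There it is derived from density
moments, a pressure dissipation bound and a logarithmic $H^1$ estimate, and it is
used together with them. We remove these three steps by means of Lemmas
\ref{key} and \ref{compare}. In exchange, we do not reach $\beta\le2$ or bounds
uniform in time.

We borrow several other ideas. The acceleration estimate is due to Hoff
\cite{Hoff}. Dividing a differential inequality by its own functional goes back
at least to \cite{FGT}, and was used for this model in \cite{Pe,HL}. A power of
the density bound is added to such a functional in \cite{LLY}, and the momentum
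equation is tested with $u$ to compare $D$ with $A$ in \cite{FHL}. Lemma
\ref{key} is a density-weighted relative of the inequalities of Brezis--Gallouet
\cite{BG} and Desjardins \cite{De}. Section \ref{sgrad} follows \cite{HLX,HL}.
\end{remark}

Section \ref{saux} recalls some classical facts and proves the $L^\infty$
inequality. Section \ref{senergy} contains the energy estimate and its
consequences. The heart of the proof is Section \ref{sapriori}, where the
density is bounded. Section \ref{send} concludes by standard arguments of
continuation, approximation and uniqueness.

\subsubsection*{Notation}
Integrals without a domain are over $\T^2$, and $\|\cdot\|_p$ is the norm of
$L^p(\T^2)$. We set $\n^\perp=(-\p_2,\p_1)$, $\curl v=\p_1v_2-\p_2v_1$ and
$\dot f=\p_tf+u\cdot\n f$. From Section \ref{senergy} on, $C$ may depend on
$a,b,\lambda,\beta,\gamma,q,c,m$ and on upper bounds for $T$,
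$\|\rho_0\|_{W^{1,q}}$ and $\|u_0\|_{H^2}$. It never depends on the number $R$.

\section{Auxiliary assertions}\label{saux}

We use the identity $\|\n v\|_2^2=\|\dv v\|_2^2+\|\curl v\|_2^2$ and the
following classical inequalities.

\begin{lemma}\label{classical}
For smooth functions on $\T^2$ the following hold.
\begin{enumerate}
\item[(i)] (Calder\'on--Zygmund.) For $1<p<\infty$,
\[
\|\n v\|_p\le C\big(\|\dv v\|_p+\|\curl v\|_p\big),\qquad
\|\n f\|_p+\|\n g\|_p\le C\|\n f+\n^\perp g\|_p .
\]
\item[(ii)] (Beale--Kato--Majda \cite{BKM}; see \cite[Section 2]{HL} for this
form.) For $2<q<\infty$,
\[
\|\n v\|_\infty\le C\big(1+\|\dv v\|_\infty+\|\curl v\|_\infty\big)
\log\big(e+\|\n^2v\|_q\big).
\]
\item[(iii)] (Moser-type consequences of the Leibniz rule and the
Gagliardo--Nirenberg inequalities.) Let $|\alpha|\le k$, $1<p<\infty$ and
$1/p=1/p_1+1/q_1=1/p_2+1/q_2$. With
$[\p^\alpha,f]g=\p^\alpha(fg)-f\p^\alpha g$,
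\begin{align*}
\|fg\|_{W^{k,p}}&\le C\big(\|f\|_{p_1}\|g\|_{W^{k,q_1}}
+\|f\|_{W^{k,p_2}}\|g\|_{q_2}\big),\\
\|[\p^\alpha,f]g\|_p&\le C\big(\|\n f\|_{p_1}\|g\|_{W^{k-1,q_1}}
+\|f\|_{W^{k,p_2}}\|g\|_{q_2}\big).
\end{align*}
Also $\|F(f)\|_{H^k}\le C\|f\|_{H^k}$ if $F$ is smooth on $(0,\infty)$ and $f$
takes its values in a fixed compact subset of $(0,\infty)$.
\end{enumerate}
\end{lemma}

Parts (ii) and (iii) are needed only after the density has been bounded. We also
use the classical local theory of symmetric hyperbolic--parabolic systems
\cite{VH,Ka,Se}. These references are written for the whole space, and their
energy method applies unchanged on the torus.

\begin{proposition}\label{local}
If $\rho_0>0$ and $u_0$ are smooth, then \eqref{NS} has a smooth solution with
$\rho>0$ on a maximal interval $[0,T^*)$. If $T^*<\infty$, then
$\|(\rho,u)\|_{H^3}+\|1/\rho\|_\infty$ is unbounded on $[0,T^*)$.
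\end{proposition}

The next lemma is our main tool. It involves no lower bound on $\rho$.

\begin{lemma}\label{key}
Let $\rho$, $w$ and $W=(G,\omega)$ be smooth on $\T^2$, with $0<\rho\le R$ and
$\rho w=\n G+\n^\perp\omega$. There is an absolute constant $C$ such that, for
$0<2r\le\ell\le1/2$,
\[
\|W\|_\infty\le C\Big(\frac{\|W\|_2}{\ell}
+\Big(R\log\frac\ell r\Big)^{1/2}\|\sqrt\rho\,w\|_2+Rr\|\n w\|_2\Big).
\]
\end{lemma}

\begin{proof}
By translation it suffices to estimate $W(0)$. On the disc
$B_\ell=\{|y|<\ell\}$ let $k(y)=\frac1{2\pi}(|y|^{-2}-\ell^{-2})\,y$. In polar
coordinates one finds, for smooth $f$,
\[
\int_{B_\ell}k\cdot\n f\,dy=\frac1{\pi\ell^2}\int_{B_\ell}f\,dy-f(0),\qquad
\int_{B_\ell}k\cdot\n^\perp f\,dy=0 .
\]
Testing $\rho w=\n G+\n^\perp\omega$ with $k$ and with $(-k_2,k_1)$ therefore
gives
\[
|W(0)|\le\frac C\ell\|W\|_2+C\int_{B_\ell}\frac{\rho|w|}{|y|}\,dy .
\]
By Cauchy--Schwarz, the annulus $B_\ell\setminus B_r$ contributes at most
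$(2\pi R\log(\ell/r))^{1/2}\|\sqrt\rho\,w\|_2$ to the last integral.

On $B_r$, let $\bar w$ be the mean of $w$ and let $M=\int_{B_r}\rho\,dy$. The
Poincar\'e--Sobolev inequality gives
$\|w-\bar w\|_{L^p(B_r)}\le Cr^{2/p}\|\n w\|_2$ for $p=2,4$. Hence
\[
\int_{B_r}\frac{\rho|w-\bar w|}{|y|}\,dy
\le R\,\|w-\bar w\|_{L^4(B_r)}\big\||y|^{-1}\big\|_{L^{4/3}(B_r)}
\le CRr\|\n w\|_2 .
\]
Splitting at $|y|=(M/R)^{1/2}$ shows that
$\int_{B_r}\rho|y|^{-1}dy\le C(RM)^{1/2}$. Therefore
\[
\int_{B_r}\frac{\rho|\bar w|}{|y|}\,dy
\le CR^{1/2}\|\sqrt\rho\,\bar w\|_{L^2(B_r)}
\le CR^{1/2}\big(\|\sqrt\rho\,w\|_2+R^{1/2}r\|\n w\|_2\big).
\]
Adding the three contributions proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{theo}: the energy estimate}\label{senergy}

In this section and the next, $(\rho,u)$ is a smooth solution on $[0,T]$ with
$\rho>0$. We introduce the effective pressure $G$, the vorticity $\omega$ and
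the acceleration $w$, in which we include the friction:
\[
\nu=2+\lambda\rho^\beta,\quad G=\nu\dv u-P,\quad \omega=\curl u,\quad
W=(G,\omega),\quad w=\dot u+au .
\]
With $\theta=2\log\rho+\lambda\rho^\beta/\beta$, the two equations of \eqref{NS}
become
\begin{align}
\dot\theta+P&=-G,\label{mass}\\
\rho w&=\n G+\n^\perp\omega.\label{mom}
\end{align}
Define $D,A,E\ge0$ by
\[
D^2=\int\big(\nu(\dv u)^2+\omega^2\big)dx,\quad A^2=\int\rho|w|^2dx,\quad
E^2=\int\big(\nu(\dv w)^2+(\curl w)^2\big)dx .
\]
Then $\|\n u\|_2\le D$ and $\|\n w\|_2\le E$. At $t=0$, \eqref{mom} and the
embedding $H^1\subset L^{2q/(q-2)}$, applied to $\dv u_0$, give $A(0)\le C$.

Let $\Pi=P/(\gamma-1)$ if $\gamma>1$, and $\Pi=b(\rho\log\rho-\rho+1)\ge0$ if
$\gamma=1$. Testing \eqref{mom} with $u$ gives
$\frac d{dt}\int(\frac12\rho|u|^2+\Pi)\,dx+D^2\le0$. Since the mass is
conserved, in both cases
\begin{equation}\label{energy}
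\sup_{[0,T]}\int\big(\rho|u|^2+P\big)dx+\int_0^TD^2dt\le C .
\end{equation}

Now let $R\ge e$ be any number such that $\rho\le R$ on $Q_T$, and put
\[
S=R^{\max(\gamma-\beta,\,0)} .
\]
Then
\begin{equation}\label{coef}
2\le\nu\le CR^\beta,\qquad P\le CS\nu,\qquad \int\frac{P^2}\nu\,dx\le CS ,
\end{equation}
where the last bound follows from the second and \eqref{energy}. The following
comparisons hold at each fixed time. They take the place of an $H^1$ estimate.

\begin{lemma}\label{compare}
We have
\[
\|W\|_2^2\le CR^\beta(D^2+S),\qquad D^2\le C(A+S),\qquad
A^2\le C(D^2+S)^{1/2}E .
\]
\end{lemma}

\begin{proof}
By \eqref{coef}, $\int(G^2/\nu+\omega^2)\,dx\le C(D^2+S)$, which gives the first
bound. Testing \eqref{mom} with $u$ and with $w$, and using Cauchy--Schwarz, we
get
\begin{align*}
D^2&=\int\big(P\dv u-\rho w\cdot u\big)dx\le CS^{1/2}D+CA,\\
A^2&=-\int\big(G\dv w+\omega\curl w\big)dx\le C(D^2+S)^{1/2}E .\qedhere
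\end{align*}
\end{proof}

\section{A priori estimates on the density and the velocity}\label{sapriori}

\subsection{Estimate for the acceleration}

\begin{lemma}\label{hoff}
We have $\displaystyle\frac d{dt}A^2+E^2\le CR^\beta\big(\|W\|_\infty+S\big)^2D^2$.
\end{lemma}

\begin{proof}
The operator $Lf=\p_tf+\dv(fu)$ satisfies $L(\rho f)=\rho\dot f$ and
\[
L\p_if=\p_i\big(\dot f+f\dv u\big)-\dv(f\p_iu).
\]
Applying it to \eqref{mom} gives
\begin{equation}\label{wdot}
\rho\dot w=\n\dot G+\n^\perp\dot\omega+\dv\Xi,\qquad |\Xi|\le C|W||\n u| .
\end{equation}
The divergence and the curl of $w=\dot u+au$ are
\[
\dv w=(\p_t+u\cdot\n+a)\dv u+\sum_{i,j}\p_iu_j\,\p_ju_i,\qquad
\curl w=\dot\omega+(a+\dv u)\,\omega .
\]
Moreover $\dot\nu=-\beta\lambda\rho^\beta\dv u$ and $\dot P=-\gamma P\dv u$. With
\eqref{coef} it follows that
\[
|\dot G-\nu\dv w|\le C\nu\big(|\n u|^2+S|\dv u|\big),\qquad
|\dot\omega-\curl w|\le C\big(|\n u|^2+|\omega|\big).
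\]
Testing \eqref{wdot} with $w$ therefore yields
\[
\frac12\frac d{dt}A^2+E^2\le
CE\big(R^{\beta/2}\|\n u\|_4^2+SD+\|W\|_\infty D\big).
\]
Finally, $\dv u=(G+P)/\nu$, so Lemma \ref{classical}(i) gives
\[
\|\n u\|_4^2\le C\big(\|\dv u\|_\infty+\|\omega\|_\infty\big)D
\le C\big(\|W\|_\infty+S\big)D .
\]
Young's inequality concludes the proof.
\end{proof}

\subsection{Estimate for the effective pressure}

We set
\[
Z_0=R^{\beta-1}S,\qquad Z=(Z_0^2+A^2)^{1/2},\qquad N=E/Z,\qquad
K=R^{\beta+1}\log R .
\]
The constant $Z_0$ is there to absorb all the pressure terms.

\begin{proposition}\label{flux}
There is a constant $R_0\ge e$, with the same dependence as $C$, such that if
$R\ge R_0$ then
\begin{equation}\label{log}
\sup_{[0,T]}\log\frac Z{Z_0}+\int_0^TN^2dt\le CK,
\end{equation}
and, for $0\le t_1\le t_2\le T$,
\begin{equation}\label{L1}
\int_{t_1}^{t_2}\|W\|_\infty\,dt\le C\e(R)\big(R^\beta+R^\gamma(t_2-t_1)\big),
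\qquad \e(R)=\big(R^{1-\beta/2}+R^{-1/2}\big)\log R .
\end{equation}
\end{proposition}

\begin{proof}
Since $S\le Z$, Lemma \ref{compare} gives $D^2\le CZ$ and
$\|W\|_2^2\le CR^\beta Z$. We apply Lemma \ref{key} with
\[
\ell=\tfrac12\big(R^{\beta-1}/Z\big)^{1/2}\le\tfrac12,\qquad r=R^{-2\beta}\ell .
\]
Then $\|W\|_2/\ell\le CR^{1/2}Z$ and $Rr\le R^{-\beta}Z^{-1/2}$, so that
\begin{equation}\label{sup}
\|W\|_\infty\le C(R\log R)^{1/2}Z+CR^{-\beta}Z^{-1/2}E .
\end{equation}
Inserting this in Lemma \ref{hoff} and using $D^2\le CZ$ again, we obtain
\[
\frac d{dt}Z^2+E^2\le CKD^2Z^2+CR^{-\beta}E^2 .
\]
Choose $R_0$ so that the last term is at most $E^2/2$, and divide by $Z^2$:
\[
\frac d{dt}\log Z^2+\frac12N^2\le CKD^2 .
\]
Since $Z\ge Z_0$ and $Z(0)\le CZ_0$, integration and \eqref{energy} give
\eqref{log}.

By the last bound of Lemma \ref{compare},
$Z^2\le Z_0Z+C(D^2+S)^{1/2}NZ$. Hence
\[
Z\le Z_0+C(D^2+S)^{1/2}N\le Z_0+CK^{1/2}(D^2+S)+CK^{-1/2}N^2 .
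\]
For the last term of \eqref{sup} we have
\[
R^{-\beta}Z^{-1/2}E=R^{-\beta}Z^{1/2}N\le Z+R^{-2\beta}N^2\le Z+K^{-1/2}N^2 .
\]
Thus \eqref{sup} becomes
\[
\|W\|_\infty\le C(R\log R)^{1/2}
\Big(\big(R^{\beta-1}+K^{1/2}\big)S+K^{1/2}D^2+K^{-1/2}N^2\Big).
\]
Integrating in time with \eqref{energy} and \eqref{log}, we get
\[
\int_{t_1}^{t_2}\|W\|_\infty\,dt\le
C\big(R^{\beta-1/2}+R^{1+\beta/2}\big)(\log R)\big(1+S(t_2-t_1)\big).
\]
This implies \eqref{L1}, because $R^\beta S\le R^\beta+R^\gamma$ and
$t_2-t_1\le T$.
\end{proof}

\subsection{Upper and lower bounds for the density}

\begin{proposition}\label{density}
We have $C^{-1}\le\rho\le C$ on $Q_T$, and
$\sup_{[0,T]}(A+D+\|W\|_2)+\int_0^TE^2dt\le C$.
\end{proposition}

\begin{proof}
Let $R$ be the maximum of $\rho$ on $[0,T]\times\T^2$, and suppose that
$R>\max(R_0,2m)$. Follow the particle whose density equals $R$ at some time
$t_2$, and let $t_1<t_2$ be the last earlier time at which its density equals
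$R/2$. Integrating \eqref{mass} along its trajectory and using \eqref{L1}, we
find
\[
\frac\lambda\beta\big(1-2^{-\beta}\big)R^\beta+\frac b{2^\gamma}R^\gamma(t_2-t_1)
\le\int_{t_1}^{t_2}\|G\|_\infty\,dt
\le C\e(R)\big(R^\beta+R^\gamma(t_2-t_1)\big).
\]
Hence $\e(R)\ge1/C$. Since $\beta>2$, we have $\e(R)\to0$ as $R\to\infty$.
Therefore $R\le C$.

We may now apply Proposition \ref{flux} with a fixed constant $R$. Then
\eqref{log} bounds $Z$ and $\int_0^TE^2dt$, and Lemma \ref{compare} bounds $D$
and $\|W\|_2$. Finally, \eqref{mass} and \eqref{L1} give $\theta\ge-C$ along
every trajectory, and so $\rho\ge1/C$.
\end{proof}

\subsection{Estimate for the gradient of the density}\label{sgrad}

\begin{proposition}\label{strong}
We have
\[
\|\rho\|_{W^{1,1}_{q,\infty}(Q_T)}+\|u\|_{W^{2,1}_2(Q_T)}
+\|u\|_{L^2(0,T;W^{2,q})}+\|w\|_{L^2(0,T;H^1)}\le C .
\]
\end{proposition}

\begin{proof}
By Proposition \ref{density}, $w$ is bounded in $L^\infty_TL^2\cap L^2_TH^1$. By
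\eqref{mom} and Lemma \ref{classical}(i), $W$ is then bounded in
$L^\infty_TH^1\cap L^2_TW^{1,q}$. Put
\[
h=1+\|W\|_{W^{1,q}},\qquad y=e+\|\n\theta\|_q ,
\]
and note that $|\n\theta|$ and $|\n\rho|$ are comparable. From $\dv u=(G+P)/\nu$
we get $\|\dv u\|_\infty+\|\omega\|_\infty\le Ch$ and
$\|\n u\|_{W^{1,q}}\le Chy$. Lemma \ref{classical}(ii) then gives
$\|\n u\|_\infty\le Ch^2\log y$. The $L^q$ estimate for the gradient of
\eqref{mass} reads
\[
y'\le C\big(1+\|\n u\|_\infty\big)y+\|\n G\|_q\le Ch^2y\log y .
\]
Since $\int_0^Th^2dt\le C$, Gr\"onwall's lemma applied to $\log y$ gives
$y\le C$. This bounds $\rho$ in $L^\infty_TW^{1,q}$ and $u$ in $L^2_TW^{2,q}$.

Since $W$ is bounded in $L^\infty_TL^q$, the velocity is bounded in
$L^\infty_TW^{1,q}\subset L^\infty(Q_T)$. The bounds on
$\p_t\rho=-\dv(\rho u)$ and on $\p_tu=w-au-u\cdot\n u$ follow.
\end{proof}

\section{End of the proof of Theorem \ref{theo}}\label{send}

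Throughout this section $\varphi=1+\|\n u\|_\infty+\|w\|_4$. Proposition
\ref{strong} bounds this function in $L^2(0,T)$.

\subsubsection*{1) Smooth data}

We show that $T^*=\infty$ in Proposition \ref{local}. Suppose that $T^*<\infty$.
By Propositions \ref{density} and \ref{strong} with $q=4$, the quantities
$\rho$, $1/\rho$ and $\|\n\rho\|_4$ are bounded on $[0,T^*)$, and
$\varphi\in L^2(0,T^*)$. Let $X=\|(\rho,u)\|_{H^3}$ and $Y=\|u\|_{H^4}$, so that
$\|u\|_{W^{3,4}}\le C(XY)^{1/2}\le CY$. By Lemma \ref{classical}(iii),
\[
\|\rho\dv u\|_{H^3}+\|W\|_{H^3}\le C(Y+\varphi X),
\]
and then, by \eqref{mom},
\[
\|w\|_{H^2}\le C\big(\|W\|_{H^3}+\|1/\rho\|_{W^{2,4}}\|\rho w\|_4\big)
\le C(Y+\varphi X).
\]
For $|\alpha|\le3$, the derivatives $\rho_\alpha=\p^\alpha\rho$ and
$u_\alpha=\p^\alpha u$ satisfy
\[
\dot\rho_\alpha=-f_1,\qquad
\rho(\dot u_\alpha+au_\alpha)-\n(\nu\dv u_\alpha)-\n^\perp\curl u_\alpha
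=\n f_2-f_3 .
\]
The source terms, with the bounds given by Lemma \ref{classical}(iii), are
\begin{align*}
f_1&=[\p^\alpha,u]\cdot\n\rho+\p^\alpha(\rho\dv u),&
\|f_1\|_2&\le C(Y+\varphi X),\\
f_2&=[\p^\alpha,\nu]\dv u-\p^\alpha P,&
\|f_2\|_2&\le C\big((XY)^{1/2}+\varphi X\big),\\
f_3&=[\p^\alpha,\rho]w+\rho[\p^\alpha,u]\cdot\n u,&
\|f_3\|_{4/3}&\le C(Y+\varphi X).
\end{align*}
We test the two equations with $\rho_\alpha$ and $u_\alpha$, and sum over
$\alpha$:
\[
\frac d{dt}\sum_\alpha\int\big(\rho_\alpha^2+\rho|u_\alpha|^2\big)dx
+\sum_\alpha\|\n u_\alpha\|_2^2
\le C(Y+\varphi X)\big((XY)^{1/2}+\varphi X\big).
\]
Since $Y^2\le C(X^2+\sum_\alpha\|\n u_\alpha\|_2^2)$, Young's inequality bounds
the time derivative by $C\varphi^2X^2$. By Gr\"onwall's lemma $X$ is bounded on
$[0,T^*)$, which contradicts Proposition \ref{local}.

\subsubsection*{2) Difference of two solutions}

Let $(\rho,u)$ be a solution with the bounds of Proposition \ref{strong}, and let
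$(\tilde\rho,\tilde u)$ be any strong solution with $\int\tilde\rho\,dx\ge c$. In
this step $C$ also depends on a bound for
$\|\tilde\rho\|_{L^\infty_TW^{1,q}}$. Writing $\delta f=\tilde f-f$, we have
\begin{gather*}
\p_t\delta\rho+\dv(\delta\rho\,u)=-\dv(\tilde\rho\,\delta u),\\
\begin{aligned}
\tilde\rho(\p_t+\tilde u\cdot\n+a)\delta u&-\n(\tilde\nu\dv\delta u)
-\n^\perp\curl\delta u\\
&=\n(\delta\nu\dv u-\delta P)-\tilde\rho\,\delta u\cdot\n u-\delta\rho\,w .
\end{aligned}
\end{gather*}
Here $|\delta\nu|+|\delta P|\le C|\delta\rho|$, and
$\|\dv(\tilde\rho\,\delta u)\|_2\le C\|\delta u\|_{H^1}$ because $q>2$. Let
$U=\|\delta\rho\|_2^2+\|\sqrt{\tilde\rho}\,\delta u\|_2^2$. Testing with
$\delta\rho$ and $\delta u$ gives
\[
\tfrac12U'+\|\n\delta u\|_2^2\le C\varphi U
+C\varphi\|\delta\rho\|_2\|\delta u\|_{H^1}.
\]
Since $\tilde\rho$ is bounded and has mass at least $c$, Poincar\'e's inequality
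gives $\|\delta u\|_{H^1}^2\le C(U+\|\n\delta u\|_2^2)$. Hence
$U'+\|\n\delta u\|_2^2\le C\varphi^2U$, and
\begin{equation}\label{stab}
\sup_{[0,T]}U+\int_0^T\|\n\delta u\|_2^2\,dt\le CU(0).
\end{equation}

\subsubsection*{3) Existence and uniqueness}

Let $(\rho_0,u_0)$ be as in Theorem \ref{theo}. Mollification gives smooth data
$(\rho_0^n,u_0^n)$ that converge to $(\rho_0,u_0)$ in $L^2$, satisfy
$c\le\rho_0^n\le m$, and have no larger norm in $W^{1,q}\times H^2$. By step 1
the corresponding solutions $(\rho^n,u^n)$ are global. For each $T$ they satisfy
Propositions \ref{density} and \ref{strong} uniformly in $n$.

By \eqref{stab}, $(\rho^n,u^n)$ is a Cauchy sequence in $C([0,T];L^2)$, and
$\n u^n$ is a Cauchy sequence in $L^2(Q_T)$. By interpolation with $W^{1,q}$, the
densities converge uniformly. We can therefore pass to the limit in \eqref{NS}.
By weak lower semicontinuity the limit $(\rho,u)$ keeps the bounds of
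Propositions \ref{density} and \ref{strong}. It is thus a strong solution, with
density bounded away from zero on $Q_T$.

If $(\tilde\rho,\tilde u)$ is another strong solution with the same data, then
\eqref{stab} applies with $U(0)=0$. It gives $\tilde\rho=\rho>0$, and then
$\tilde u=u$. As $T$ is arbitrary, Theorem \ref{theo} is proved. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BKM} J. T. Beale, T. Kato and A. Majda, Remarks on the breakdown of
smooth solutions for the 3-D Euler equations, \emph{Comm. Math. Phys.} 94 (1984),
61--66.

\bibitem{BG} H. Brezis and T. Gallouet, Nonlinear Schr\"odinger evolution
equations, \emph{Nonlinear Anal.} 4 (1980), 677--681.

\bibitem{De} B. Desjardins, Regularity of weak solutions of the compressible
isentropic Navier--Stokes equations, \emph{Comm. Partial Differential Equations}
22 (1997), 977--1008.

\bibitem{FHL} J. Fan, X. Huang and M. Lei, Global strong solvability of the
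two-dimensional compressible Navier--Stokes equations for large initial data,
arXiv:2611.29893 (2026).

\bibitem{FJLL} X. Fan, S. Jiang, J. Li and B. L\"u, Global strong solutions and
large-time behavior for the two-dimensional compressible flow with general bulk
viscosity, arXiv:2611.20577 (2026).

\bibitem{FGT} C. Foias, C. Guillop\'e and R. Temam, New a priori estimates for
Navier--Stokes equations in dimension 3, \emph{Comm. Partial Differential
Equations} 6 (1981), 329--359.

\bibitem{H} B. Haspot, Existence of global strong solution for the compressible
Navier--Stokes system and the Korteweg system in two-dimension, arXiv preprint,
November 2012.

\bibitem{Hoff} D. Hoff, Global solutions of the Navier--Stokes equations for
multidimensional compressible flow with discontinuous initial data,
\emph{J. Differential Equations} 120 (1995), 215--254.

\bibitem{HW} J. Huang and C. Wang, Global classical solution to the Cauchy
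problem of 2D baratropic compressible Navier--Stokes system with large initial
data, arXiv:1407.5349 (2014).

\bibitem{HL} X. Huang and J. Li, Existence and blowup behavior of global strong
solutions to the two-dimensional barotropic compressible Navier--Stokes system
with vacuum and large initial data, \emph{J. Math. Pures Appl.} 106 (2016),
123--154; arXiv:1205.5342.

\bibitem{HLX} X. Huang, J. Li and Z. Xin, Serrin-type criterion for the
three-dimensional viscous compressible flows, \emph{SIAM J. Math. Anal.} 43
(2011), 1872--1886.

\bibitem{Ka} S. Kawashima, \emph{Systems of a hyperbolic--parabolic composite
type, with applications to the equations of magnetohydrodynamics}, doctoral
thesis, Kyoto University, 1983.

\bibitem{LLY} Q. Li, Z. Liang and Z. Ye, Global large-data strong solutions to
the 2D barotropic compressible Navier--Stokes equations with linear bulk
viscosity, arXiv:2611.29247 (2026).

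\bibitem{Pe} M. Perepelitsa, On the global existence of weak solutions for the
Navier--Stokes equations of compressible fluid flows, \emph{SIAM J. Math. Anal.}
38 (2006), 1126--1153.

\bibitem{Se} D. Serre, Local existence for viscous system of conservation laws:
$H^s$-data with $s>1+d/2$, \emph{Contemp. Math.} 526 (2010), 339--358.

\bibitem{VK} V. A. Vaigant and A. V. Kazhikhov, On existence of global solutions
to the two-dimensional Navier--Stokes equations for a compressible viscous fluid,
\emph{Siberian Math. J.} 36 (1995), 1108--1141.

\bibitem{VH} A. I. Vol'pert and S. I. Hudjaev, On the Cauchy problem for
composite systems of nonlinear differential equations, \emph{Math. USSR-Sb.} 16
(1972), 517--544.

\end{thebibliography}

\end{document}
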